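\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\#\mathsf{P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\eul}{eul}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\vol}{vol}

\title[Positive rules for Eulerian representations]{Positive rules for Eulerian representations and a coarsening of Thrall's problem}
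\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Summing the higher Lie modules over the partitions of $n$ with $k$ parts gives the $k$th Eulerian representation of $S_n$, which is also a cohomology group of the configuration space of $n$ points in $\bR^3$. We give a combinatorial interpretation, in the sense of $\sP$, for the multiplicity of every irreducible in this representation when $k\le n^{3/4-\varepsilon}$. For shapes with a row or column of linear length, the rule extends to a linear range of $k$. We also obtain such a rule for the stable multiplicity of $V(\nu)$ in the $i$th cohomology of the pure braid group whenever $i\ge C|\nu|$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Poincar\'e--Birkhoff--Witt theorem splits the tensor algebra into the \textit{higher Lie modules} $\cL_\rho$, one for each partition $\rho$. \textit{Thrall's problem} \cite{Thrall} asks for their irreducible multiplicities. Kra\'skiewicz--Weyman \cite{KW} solved it when $\rho$ has one part, using the major index of standard tableaux. The Littlewood--Richardson rule then handles $\rho$ with distinct parts, and Huh--Jung--Kim--Yoo \cite{HJKY} recently handled all $\rho$ with two parts. In general one has Schocker's formula \cite{Schocker}, which Ahlbach--Swanson \cite{AS} derived and generalized using cyclic sieving. That formula involves both signs and denominators.

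This paper concerns the coarsening of Thrall's problem by the number of parts; see \cite{Reiner} for a survey of such coarsenings. The $k$th \textit{Eulerian representation} of $S_n$ has characteristic
\[
 E_n^{(k)}=\sum_{\rho\vdash n,\ \ell(\rho)=k}\Ch\cL_\rho=\sum_{\lambda\vdash n}\eul(\lambda,k)\,s_\lambda .
\]
It is the degree $n$ part of the $k$th symmetric power of the free Lie algebra. Up to a sign twist, it governs the Hodge decomposition of Hochschild homology \cite{Hanlon}. For odd $d\ge3$, it is the cohomology in degree $(n-k)(d-1)$ of the space $\Conf_n(\bR^d)$ of $n$ distinct labeled points in $\bR^d$ \cite{SW,HR}.

The results above give tableau rules for $\eul(\lambda,k)$ when $k\le2$. For each fixed $k$, these numbers can be computed in polynomial time. When $k$ grows, $E_n^{(k)}$ involves high symmetric powers of $\cL_{(3)},\cL_{(4)},\dots$, and we know of no earlier positive rule.

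Following Pak \cite{Pak}, a \textit{counting rule} will mean a function in $\sP$, with input in unary. Thus a counting rule expresses a number as the size of a set of objects, each of which can be recognized in polynomial time. Our main result places no restriction on the shape $\lambda$.

\begin{Theorem}\label{thm:main}
For every $\varepsilon>0$, there is a counting rule which gives $\eul(\lambda,k)$ for all $n$, all $\lambda\vdash n$, and all $k\le n^{3/4-\varepsilon}$.
\end{Theorem}

For shapes with a long row or column, the range is larger.

\begin{Theorem}\label{thm:linear}
There are a constant $c>0$ and a counting rule which gives $\eul(\lambda,k)$ for all $\lambda$ and all $k\le c\max(\lambda_1,\lambda_1')$.
\end{Theorem}

Farb \cite{Farb} asked for the stable decomposition of the cohomology of the pure braid group, which is the cohomology of $\Conf_n(\bR^2)$. A signed generating function for the stable multiplicities was given by Chen \cite{Chen}. We obtain a positive rule in a linear range, for both parities of $d$.

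\begin{Theorem}\label{thm:stable}
There is a constant $C$ with the following property. For every $d\ge2$, there is a counting rule which gives the multiplicity of $S^{(n-|\nu|,\nu)}$ in $H^{i(d-1)}(\Conf_n(\bR^d);\bQ)$ whenever $i\ge C|\nu|$.
\end{Theorem}

\noindent These multiplicities have stabilized by $n=3i+1$ \cite{HR}, so Theorem~\ref{thm:stable} includes the stable values.

The closest earlier work in method is that of Pak--Slonim \cite{PS}, who found counting rules for almost all Kronecker coefficients and for the row sums of the character table of $S_n$. We take three devices from them. The first is \textit{effective subtraction}, which they credit to Pak--Robichaux: a large computable main term is spent to cancel the negative terms of a signed formula. The second is the use of inclusion--exclusion to split a character value into computable pieces. The third is a way of rounding rational terms with an auxiliary matrix.

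The main difficulty here is to find a main term which dominates for every shape. The identity permutation does not provide one. Our main term keeps all symmetric powers of $\cL_{(1)}$ and $\cL_{(2)}$ exactly, together with boundedly many power sums from the other factors. It is computed by a Pfaffian. We never estimate it asymptotically. Instead we compare it, and every other term, with one Schur-positive series $R$. The comparison rests on an exchange inequality, Lemma~\ref{lem:exchange}, which bounds the cost of adding one more cycle to $R$.

We should be clear about the limits of these results. They do not solve Thrall's problem for an individual $\cL_\rho$, and they do not cover every $k$. Like the rules in \cite{PS}, ours are not tableau statistics, and they contain constants which we have not computed.

The sections are arranged as follows. Section~\ref{sec:background} collects background. Section~\ref{sec:subtraction} turns a suitable signed expansion into a counting rule. Section~\ref{sec:dominant} treats shapes lying mostly in one row or column and proves Theorem~\ref{thm:stable}. Section~\ref{sec:exchange} proves the exchange inequality, and Section~\ref{sec:bulk} proves Theorems~\ref{thm:main} and~\ref{thm:linear}. Section~\ref{sec:further} discusses the remaining range.

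\section{Background}\label{sec:background}

\subsection{Symmetric Functions}
We use the notation of \cite{Macdonald}. The number of standard tableaux of shape $\lambda/\kappa$ is $f^{\lambda/\kappa}$, and $m_r(\pi)$ is the number of parts of $\pi$ equal to $r$. A symmetric function is \textit{integral} if its Schur coefficients are integers. We need the following identities from \cite[Ch.~I]{Macdonald}:
\begin{align}
 h_b[e_2]&=\sum_{\kappa\vdash 2b\text{ with even columns}}s_\kappa,\label{eq:littlewood}\\
 p_r&=\sum_{a+b=r}(-1)^b a\,h_ae_b,\label{eq:newton}\\
 s_{(r,\nu)}&=\sum_{i\ge0}(-1)^i h_{r+i}\,e_i^\perp s_\nu.\label{eq:bernstein}
\end{align}
We also need the Lascoux--Pragacz form of Giambelli's formula \cite[\S I.5, Ex.~22]{Macdonald}. Let $\nu=(\alpha\mid\beta)$ and $\kappa=(\bar\alpha\mid\bar\beta)\subseteq\nu$ in Frobenius notation, with $d$ and $\bar d$ diagonal cells. Then
\begin{equation}\label{eq:LP}
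 s_{\nu/\kappa}=(-1)^{\bar d}\det\begin{pmatrix}(s_{(\alpha_i\mid\beta_j)})&(h_{\alpha_i-\bar\alpha_l})\\(e_{\beta_j-\bar\beta_l})&0\end{pmatrix},
 \qquad s_{(a\mid b)}=\sum_{r\ge0}(-1)^rh_{a+r+1}e_{b-r},
\end{equation}
where $1\le i,j\le d$ and $1\le l\le\bar d$.

\subsection{Eulerian Representations}
The Lie module has characteristic $\Lie_a=\frac1a\sum_{d\mid a}\mu(d)p_d^{a/d}$, and $\Ch\cL_\rho=\prod_ah_{m_a(\rho)}[\Lie_a]$; see \cite{Reutenauer}. Put
\[
 H_a=\sum_{b\ge0}q^bh_b[\Lie_a],\qquad E=\prod_{a\ge1}H_a=\sum_{n,k}q^kE_n^{(k)} .
\]
Each $H_a$ is Schur-positive, and
\begin{equation}\label{eq:T}
 \log H_a=\sum_{j\ge1}\sum_{d\mid a}T(a,j,d),\qquad\text{where}\quad T(a,j,d)=\frac{\mu(d)}{aj}\,q^j\,p_{jd}^{a/d}.
\end{equation}
Let $M_r(q)=\frac1r\sum_{d\mid r}\mu(d)q^{r/d}$ be the necklace polynomial. Grouping the terms of \eqref{eq:T} by $r=jd$ gives
\begin{equation}\label{eq:Eprod}
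 E=\prod_{r\ge1}(1-p_r)^{-M_r(q)}.
\end{equation}

\begin{Example}
We have $E_4^{(1)}=E_4^{(3)}=s_{31}+s_{211}$, $E_4^{(2)}=s_{31}+2s_{22}+s_{211}+s_{1111}$, and $E_4^{(4)}=s_4$.
\end{Example}

For odd $d\ge3$, the series $\sum_{n,k}q^k\Ch H^{(n-k)(d-1)}(\Conf_n(\bR^d))$ is $E$. For even $d$, it is
\begin{equation}\label{eq:even}
 E^{\mathrm{ev}}=\prod_{r\ge1}(1+(-1)^rp_r)^{M_r(-q)};
\end{equation}
see \cite{Lehrer,SW,HR}.

\subsection{Character Bounds}
For $\xi\vdash N$, and a partition $\pi$ with $|\pi|\le N$ and no parts equal to $1$, put
\[
 \widehat\chi^{\,\xi}(\pi)=\frac{\langle p_\pi p_1^{N-|\pi|},s_\xi\rangle}{f^\xi},\qquad \gamma(\xi)=\frac{\max(\xi_1,\xi_1')}{N}.
\]

\begin{Theorem}[Roichman \cite{Roichman}]\label{thm:roichman}
There are constants $0<q_0<1$ and $b_0>0$ such that $|\widehat\chi^{\,\xi}(\pi)|\le\max(\gamma(\xi),q_0)^{b_0|\pi|}$ whenever $N>4$.
\end{Theorem}

\begin{Theorem}[F\'eray--\'Sniady \cite{FS}]\label{thm:FS}
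There is a constant $a_0>1$ such that, with $v=|\pi|-\ell(\pi)$, we have $|\widehat\chi^{\,\xi}(\pi)|\le(a_0\max(\gamma(\xi),v/N))^{v}$.
\end{Theorem}

\begin{Lemma}\label{lem:OO}
For $\zeta\vdash N$ and $a\le N$, we have
\[
 \frac{f^{\zeta/(a)}}{f^\zeta}\le\frac{h_a(\zeta_1,\zeta_2,\dots)}{N(N-1)\cdots(N-a+1)}.
\]
\end{Lemma}

\begin{proof}
By Okounkov--Olshanski \cite{OO}, equality holds if the numerator on the right is replaced by
\[
 \sum_{i_1\le\dots\le i_a}(\zeta_{i_1}-a+1)(\zeta_{i_2}-a+2)\cdots\zeta_{i_a}.
\]
Read from the right, the factors of a summand start nonnegative and drop by at most one at each step. So either the summand is zero, or all its factors are positive. In both cases it is at most $\zeta_{i_1}\cdots\zeta_{i_a}$.
\end{proof}

\subsection{Counting Rules}
Call a quantity \textit{computable} if it can be computed in time polynomial in the size of the input. Suppose $z$ ranges over a set of strings of polynomial length with computable membership, and $w(z)$ is a computable integer. Counting the pairs $(z,i)$ with $1\le i\le w(z)$ defines a counting rule. It gives $\sum_zw(z)$ on every input for which all $w(z)$ are nonnegative. A counting rule may also be changed on finitely many inputs.

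Determinants and Pfaffians are computable when their entries are polynomials in a bounded number of indeterminates, of polynomial degree, over $\bQ$ or a cyclotomic field of polynomial degree. One uses elimination and interpolation.

\section{Effective Subtraction and Rounding}\label{sec:subtraction}

Here we give a criterion for a Schur coefficient of a product series to have a counting rule. The scheme is that of \cite[\S3]{PS}. What we must supply is an auxiliary matrix which has few columns for every shape and which accommodates the factor $H_1H_2$.

\begin{Notation}\label{not:F}
The input consists of $\nu\vdash N\ge1$ and integers $k,n\ge0$. We consider an integral series
\[
 F=\Pi\cdot\Gamma\cdot\prod_{r\ge1}G_r,\qquad G_r=\sum_{s\ge0}g_{r,s}\,p_r^s .
\]
Here $\Gamma$ is $1$ or $H_1H_2$, and $\Pi,g_{r,s}\in\bQ[[q,x]]$ with $g_{r,0}=1$. We assume that $\Pi$ and the $g_{r,s}$ with $r,s\le N$ are computable modulo $(q^{k+1},x^{n+1})$. For any series $A$, write $\langle A\rangle$ for the coefficient of $q^kx^ns_\nu$ in $A$.

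Fix an integer $K\ge1$ and a rational $\theta\in(0,1)$ such that
\begin{equation}\label{eq:Ktheta}
 2\theta^{K+1}<1\qquad\text{and}\qquad\prod_{r>K}(1-2\theta^r)^{-1}\le\tfrac54 .
\end{equation}
\end{Notation}

\begin{Definition}
A \textit{marked partition} is a pair $I=(\pi,B)$, where $|\pi|\le N$, all parts of $\pi$ exceed $K$, and $B\subseteq\{1,\dots,\ell\}$ with $\ell=\ell(\pi)$. Put $|I|=|\pi|$ and $g_\pi=\prod_rg_{r,m_r(\pi)}$. Let $p_I$ be the degree $|\pi|$ component of
\[
 \frac{(-1)^{\ell-|B|}}{\ell!}\Bigl(\sum_{i\in B}p_{\pi_i}\Bigr)^{\ell}.
\]
Finally, put
\[
 F_0=\Pi\,\Gamma\prod_{r\le K}G_r,\qquad f_I=\langle F_0\,g_\pi\,p_I\rangle,\qquad M=f_\varnothing=\langle F_0\rangle .
\]
\end{Definition}

The sum of the $p_I$ over $B$ is the coefficient of $t^\ell$ in $\prod_i(\exp(tp_{\pi_i})-1)$, which is $p_\pi$. Hence $\langle F\rangle=\sum_If_I$. Each $p_I$ is a combination of products $p_{\pi'}$ with $|\pi'|=|\pi|$ and all parts of $\pi'$ larger than $K$. The absolute values of its coefficients sum to at most $\ell^\ell/\ell!\le3^\ell$.

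\begin{Lemma}\label{lem:matrix}
There are a set $\cJ$, of computable size $W\le\exp(O(\sqrt N\log2N))$, and rational numbers $t_{I,J}$ for $J\in\cJ$, with the following properties.
\begin{enumerate}
\item The row sum $\sum_Jt_{I,J}$ is $f_I$.
\item Each column sum $\sum_It_{I,J}$ is an integer.
\item For suitable total orders, the running sums $\sum_{J'\le J}t_{I,J'}$ and $\sum_{I'\le I}t_{I',J}$ are computable from $I$ and $J$, as are the corresponding sums with strict inequalities.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\Gamma=H_1H_2$, let $\Gamma_1=H_1$ and let $\cK$ be the set of $\kappa\subseteq\nu$ with even columns. Otherwise let $\Gamma_1=1$ and $\cK=\{\varnothing\}$. Let $F_{I,\kappa}$ be the degree $N-|\kappa|$ component of the coefficient of $q^{k-|\kappa|/2}x^n$ in $\Pi\,\Gamma_1\,g_\pi\,p_I\prod_{r\le K}G_r$. By \eqref{eq:littlewood},
\[
 f_I=\sum_{\kappa\in\cK}\langle F_{I,\kappa},s_{\nu/\kappa}\rangle .
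\]
Since $F$ and $H_2^{-1}$ are integral, so is $\sum_IF_{I,\kappa}$.

\textit{The matrix.} Use the notation of \eqref{eq:LP}, and take variables $y_1,\dots,y_d,z_1,\dots,z_d$. Put
\[
 \phi(y,z)=\sum_{r=0}^N(-z)^ry^{-r-1},\qquad
 \Delta_\kappa=(-1)^{\bar d}\det\begin{pmatrix}(\phi(y_i,z_j))&(y_i^{\bar\alpha_l})\\(z_j^{\bar\beta_l})&0\end{pmatrix}.
\]
By \eqref{eq:LP}, $s_{\nu/\kappa}$ is the coefficient of $y^\alpha z^\beta$ in $\Delta_\kappa\prod_i\bigl(\sum_ah_ay_i^a\bigr)\prod_j\bigl(\sum_be_bz_j^b\bigr)$.

Write $A[y|z]$ for the image of $A$ under $p_r\mapsto\sum_iy_i^r-\sum_j(-z_j)^r$. If $A$ is integral, this polynomial has integer coefficients. If $A$ is homogeneous of degree $N-|\kappa|$, the Cauchy identities show that $\langle A,s_{\nu/\kappa}\rangle$ is the constant term of
\[
 y^{-\alpha}z^{-\beta}\,\Delta_\kappa\,A[y|z].
\]
All exponents in this Laurent polynomial lie in $[-2N,2N]$. So for a prime $P>2N$, summing it over all $2d$-tuples of $P$th roots of unity gives $P^{2d}\langle A,s_{\nu/\kappa}\rangle$.

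Choose distinct primes $P_1,P_2$ between $2N$ and $8N$, and integers $u_1,u_2$ with $u_1P_1^{2d}+u_2P_2^{2d}=1$. For $\sigma\in\{1,2\}$, let $\zeta_\sigma$ be a primitive $P_\sigma$th root of unity. Let $\tau_\sigma\colon\bQ(\zeta_\sigma)\to\bQ$ extract the coefficient of $1$ in the basis $1,\zeta_\sigma,\dots,\zeta_\sigma^{P_\sigma-2}$.

Let $\cJ$ consist of the tuples $J=(\kappa,\sigma,y,z)$, where $\kappa\in\cK$ and the $y_i,z_j$ are $P_\sigma$th roots of unity. Define
\[
 t_{I,J}=u_\sigma\,\tau_\sigma\bigl(y^{-\alpha}z^{-\beta}\,\Delta_\kappa\,F_{I,\kappa}[y|z]\bigr).
\]
Property (1) follows from the previous paragraph. Property (2) holds because $\tau_\sigma$ maps $\bZ[\zeta_\sigma]$ to $\bZ$. Since $d\le\sqrt N$ and $|\cK|\le\exp(O(\sqrt N))$, the bound on $W=|\cK|(P_1^{2d}+P_2^{2d})$ follows.

For (3), encode $I$ by $m_{K+1}(\pi),\dots,m_N(\pi)$ followed by the bits of $B$. Encode $J$ by $\kappa_1,\kappa_3,\dots$ followed by $\sigma$ and the coordinates of $y$ and $z$. Use the lexicographic orders. Each position takes polynomially many values, so it suffices to compute the sum over all indices with a given prefix.

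\textit{Sums in a column.} Fix $J$. Each $p_r$ now becomes a number, and we record degrees with one indeterminate. Suppose first that the prefix specifies only some of the multiplicities $m_r(\pi)$. Summing over $B$ restores $p_\pi$. Summing over each unspecified $m_r(\pi)$ restores the factor $G_r$. So the sum is obtained from one coefficient of a computable product of power series.

Suppose instead that the prefix specifies $\pi$ and some bits of $B$. The sum of the $p_I$ is then the degree $|\pi|$ part of the coefficient of $t^\ell$ in a product of $\ell$ factors. The $i$th factor is $\exp(tp_{\pi_i})$, $-1$, or $\exp(tp_{\pi_i})-1$, according as the $i$th bit is $1$, $0$, or unspecified. This is computable too.

\textit{Sums in a row.} Fix $I$. Consider $A=\exp(\sum_{r\le N}c_rp_r)$, where
\[
 c_r=w^r\bigl(q^r/r+t_r+t_0\,v^r\,\#\{i\in B:\pi_i=r\}\bigr).
\]
Here $t_r=0$ for $r>K$, and we omit $q^r/r$ if $\Gamma_1=1$. Only the indeterminates $q,w,v,t_0,\dots,t_K$ occur, and we truncate above degree $N$ in $w$. Each $F_{I,\kappa}$ is a computable linear combination of polynomially many coefficients of $A$. So it suffices to treat $A$.

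Suppose the prefix specifies $\kappa$ and $\sigma$. Then $A[y|z]$ is a product of one series in each $y_i$ and one series in each $z_j$. Absorb these factors and $y^{-\alpha}z^{-\beta}$ into the rows and columns of $\Delta_\kappa$. In each term of the determinant, each variable occurs in exactly one entry. So the sum over the unspecified variables may be taken entry by entry, and the result is a single determinant.

Suppose instead that the prefix specifies only some parts of $\kappa$. We need $\sum_\kappa q^{|\kappa|/2}s_{\nu/\kappa}$ over the $\kappa$ with this prefix, under the specialization $p_r\mapsto rc_r$. Take an even $L\ge\ell(\nu)$, and define vectors $\mathbf v_s=(h_{\nu_i-i-s})_{1\le i\le L}$. Put $s_l=\kappa_{2l-1}-(2l-1)$. By Jacobi--Trudi, $s_{\nu/\kappa}$ is the exterior product of the $\mathbf v_{s_l}\wedge\mathbf v_{s_l-1}$ for $1\le l\le L/2$. Moreover $|\kappa|/2-\sum_ls_l$ is independent of $\kappa$. If $s_1,\dots,s_j$ are specified, the sum is therefore a known power of $q$ times
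\[
 \bigwedge_{l\le j}(\mathbf v_{s_l}\wedge\mathbf v_{s_l-1})\wedge\frac{\Omega^{L/2-j}}{(L/2-j)!},\qquad
 \Omega=\sum_{1-L\le s\le s_j-2}q^s\,\mathbf v_s\wedge\mathbf v_{s-1}.
\]
When $j=0$, the upper limit for $s$ is $N$. This expression is a bordered Pfaffian, so it is computable.
\end{proof}

\begin{Proposition}\label{prop:rule}
There is an absolute constant $C_1$ with the following property. In the setting of Notation~\ref{not:F}, there is a counting rule which gives $\langle F\rangle$ on every input satisfying
\begin{enumerate}
\item[(a)] $|f_I|\le\theta^{|I|}M$ for all $I\ne\varnothing$, and
\item[(b)] $M\ge\theta^{-N}\exp(C_1\sqrt N\log2N)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Round the matrix of Lemma~\ref{lem:matrix} along its rows and along its columns:
\[
 r_{I,J}=\Bigl\lfloor\sum_{J'\le J}t_{I,J'}\Bigr\rfloor-\Bigl\lfloor\sum_{J'<J}t_{I,J'}\Bigr\rfloor,\qquad
 c_{I,J}=\Bigl\lfloor\sum_{I'\le I}t_{I',J}\Bigr\rfloor-\Bigl\lfloor\sum_{I'<I}t_{I',J}\Bigr\rfloor .
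\]
Both are computable integers at distance less than $1$ from $t_{I,J}$. Hence $1+c_{I,J}-r_{I,J}\in\{0,1,2\}$. By telescoping, $\sum_Jr_{I,J}=\lfloor f_I\rfloor$. Since the column sums are integers, $\sum_{I,J}c_{I,J}=\langle F\rangle$.

The number $n_t$ of marked partitions of size $t\le N$ is the coefficient of $z^t$ in $\prod_{r>K}(1-2z^r)^{-1}$, so it is computable. Put
\[
 w_I=\lfloor f_I\rfloor+\lceil\theta^{|I|}M\rceil\quad(I\ne\varnothing),\qquad
 w_\varnothing=\lfloor M\rfloor-\sum_{t=1}^Nn_t\lceil\theta^tM\rceil-W\sum_{t=0}^Nn_t .
\]
These integers are computable, and
\begin{equation}\label{eq:rule}
 \langle F\rangle=\sum_Iw_I+\sum_{I,J}(1+c_{I,J}-r_{I,J}).
\end{equation}
By (a), $w_I\ge0$ for $I\ne\varnothing$. By \eqref{eq:Ktheta}, we have $\sum_{t\ge1}n_t\theta^t\le\frac14$ and $\sum_{t=0}^Nn_t\le\frac54\theta^{-N}$. Hence $w_\varnothing\ge\frac34M-\frac54(W+1)\theta^{-N}$, which is nonnegative by (b) for a suitable $C_1$. So every term of \eqref{eq:rule} is nonnegative.
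\end{proof}

\section{Shapes with a Dominant Row or Column}\label{sec:dominant}

We next treat $\lambda=(n-m,\nu)$, where $\nu\vdash m$ and $m$ is a small fraction of $n$. We remove the first row and apply Proposition~\ref{prop:rule} to $\nu$. Nontrivial cycles then have so little weight that no character bound is needed.

Let $A$ be one of $E$, $\omega E$, or $E^{\mathrm{ev}}$. By \eqref{eq:bernstein}, the coefficient of $q^ks_\lambda$ in $A$ is the coefficient of $q^kx^ns_\nu$ in the integral series
\[
 F=A\big|_{p_r\mapsto x^r(1+p_r)}\cdot\sum_{i\ge0}(-1)^ie_i .
\]
Use \eqref{eq:Eprod}, \eqref{eq:even}, and the cyclotomic identity $\prod_r(1-x^r)^{M_r(q)}=1-qx$. We find
\[
 F=\Pi\prod_{r\ge1}G_r,\qquad G_r=(1-u_rp_r)^{-\widetilde M_r}\exp(-p_r/r),
\]
with the following data. The last column gives the coefficient $\Pi_i$ of $q^i$ in $\Pi$ for $i\ge1$, and $\Pi_0=1$.
\[
\renewcommand{\arraystretch}{2.2}
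\begin{array}{c|c|c|c|c}
A&u_r&\widetilde M_r&\Pi&\Pi_i\\\hline
E&\dfrac{x^r}{1-x^r}&M_r(q)&\dfrac1{1-qx}&x^i\\
\omega E&\dfrac{-(-x)^r}{1+(-x)^r}&M_r(q)&\dfrac{1+qx}{1-qx^2}&x^{2i-1}+x^{2i}\\
E^{\mathrm{ev}}&\dfrac{-(-x)^r}{1+(-x)^r}&-M_r(-q)&\dfrac{1+qx^2}{1-qx}&x^i+x^{i+1}
\end{array}
\]

\begin{Proposition}\label{prop:dominant}
There is a constant $C_0$ such that, in each of the three cases, some counting rule gives the coefficient of $q^ks_\lambda$ in $A$ whenever $k\ge1$ and $n-\deg\Pi_k\ge C_0m$.
\end{Proposition}

\begin{proof}
For $m\le1$ the coefficient is computable directly, so suppose $m\ge2$. Put $D=n-\deg\Pi_k$, $\beta=1/(C_0-1)$, and $u=x/(1-x)$. We take $C_0$ large enough that $8\sqrt\beta\le1/100$. In all three cases $u_1=u$ and $\widetilde M_1=q$. Moreover, the coefficients of $u_r$ and $\widetilde M_r$ are bounded in absolute value by those of $u$ and $\overline M_r=\frac1r\sum_{d\mid r}q^d$. Note that $\overline M_r(1)\le1$.

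We have $[x^l]u^S=\binom{l-1}{S-1}$ for $S\ge1$. So for $l\ge D$ and $0\le S\le m$,
\begin{equation}\label{eq:binom}
 [x^l]u^S\le\beta^{m-S}[x^l]u^m,\qquad [x^l]u^m\le[x^{l+1}]u^m\le(1+\beta)[x^l]u^m .
\end{equation}
Put $A_i=[x^n]\Pi_iu^m$. The table and \eqref{eq:binom} give
\begin{equation}\label{eq:Ai}
 \tfrac12A_{i-1}\le A_i\le2A_{i-1}\qquad(1\le i\le k).
\end{equation}

Put $w_s(j)=[q^j]\binom{q+s-1}{s}$ and $j^*=\max(j,1)$. For $j\ge1$, the Stirling recurrence shows that $s\,w_s(j)$ is weakly increasing in $s$. Also $w_0(0)=1=m\,w_m(1)$, and $w_s(0)=0$ for $s\ge1$. Hence
\begin{equation}\label{eq:stirling}
 w_s(j)\le2^{m-s}w_m(j^*)\qquad(0\le s\le m).
\end{equation}
Let $\Theta=\sum_{j=1}^kw_m(j)A_{k-j}$.

For $\rho\vdash m$, let $c_\rho$ be the coefficient of $q^kx^np_\rho$ in $F$, and put $t=m-m_1(\rho)$. Expand $c_\rho$ according to the number $s_r\le m_r(\rho)$ of factors $p_r$ taken from $(1-u_rp_r)^{-\widetilde M_r}$. Put $v=m-s_1\ge t$ and $S=\sum_rs_r$, so that $m-S\ge v/2$. The term with $v=0$ occurs only for $\rho=(1^m)$, and it equals $\Theta$. Every term has absolute value at most
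\[
 [q^kx^n]\ \Pi\binom{q+s_1-1}{s_1}u^S\prod_{r\ge2}\binom{\overline M_r+s_r-1}{s_r}.
\]
The last product has nonnegative coefficients, degree at most $v$, and value at most $1$ at $q=1$. So for $v\ge1$, the inequalities \eqref{eq:binom}, \eqref{eq:Ai} and \eqref{eq:stirling} bound the term by
\[
 \beta^{v/2}\sum_{j\le k}w_{s_1}(j)\,2^vA_{k-j^*}\le(4\sqrt\beta)^v\,\Theta .
\]
For given $\rho$ and $s_1$, there are at most $2^v$ choices of the other $s_r$. Summing over $v$ gives $c_{(1^m)}\ge\Theta/2$, and $|c_\rho|\le2\cdot100^{-t}\,\Theta$ for $\rho\ne(1^m)$.

Now apply Proposition~\ref{prop:rule} with $N=m$, $\Gamma=1$, $K=1$, and $\theta=1/4$. These values satisfy \eqref{eq:Ktheta}. We have $M=c_{(1^m)}f^\nu$. If $I=(\pi,B)$ has size $t\ge2$ and $\rho=\pi\cup(1^{m-t})$, then
\[
 |f_I|=|c_\rho\,\langle p_1^{m-t}p_I,s_\nu\rangle|\le3^t\,|c_\rho|\,f^\nu\le4\,(3/100)^tM\le4^{-t}M .
\]
This is (a). Finally,
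\[
 M\ge\frac{A_{k-1}}{2m}\ge\frac1{2m}\binom{D-1}{m-1}\ge\frac{C_0^{m-1}}{2m},
\]
which gives (b) for all $m\ge2$ once $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The case $\nu=\varnothing$ is computable directly, and the multiplicity vanishes for $i\ge n$. Otherwise put $k=n-i$ and $C=C_0+1$. Take $A=E$ if $d$ is odd, and $A=E^{\mathrm{ev}}$ if $d$ is even. Then $n-\deg\Pi_k\ge i-1\ge C_0|\nu|$, so Proposition~\ref{prop:dominant} applies.
\end{proof}

\section{The Cost of Adding a Cycle}\label{sec:exchange}

We now introduce the positive series with which every term will be compared. It agrees with $E$ on short cycles, and it replaces each long Lie module by its identity term.

\begin{Notation}\label{not:R}
In this section $K\ge2$, $0<\eta\le1/4$, and $0<c\le\eta/(20K)$. Let $\lambda\vdash n>2K$, $\gamma=\gamma(\lambda)$, and $1\le k\le cn$. Put
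\[
 Z=\prod_{a\le K}H_a,\qquad Y=\exp\Bigl(q\sum_{a>K}\frac{p_1^a}{a}\Bigr)=\sum_{N,i}y(N,i)\,q^ip_1^N,\qquad R=ZY .
\]
Let $R_j$ be the coefficient of $q^js_\lambda$ in $R$. Let $Z_{s,t}$ be the degree $t$ part of the coefficient of $q^s$ in $Z$. It is Schur-positive, and it vanishes unless $t\le Ks$. We have
\begin{equation}\label{eq:Rj}
 R_j=\sum_{s,t}y(n-t,j-s)\,z_{s,t},\qquad z_{s,t}=\langle Z_{s,t}\,p_1^{n-t},s_\lambda\rangle\ge0 .
\end{equation}
For $j\le k$, every nonzero term has $n-t\ge(1-\eta)n$ and $j-s\ge1$. In particular $R_0=0$ and $R_1=f^\lambda/n$.
\end{Notation}

\begin{Lemma}\label{lem:y}
Let $i\ge1$.
\begin{enumerate}
\item If $0\le u<N$, then $y(N-u,i)\le(u+1)\,y(N,i)$.
\item If $N\ge3n/4$, $i\le k$, and $1\le v\le K+1$, then $y(N-v,i)\ge(1-\eta/5)\,y(N,i)$.
\item If $N\ge3n/4$ and $2\le i\le k$, then $y(N,i-1)\le2(K+1)\,i\,y(N,i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
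Differentiating $Y$ in $p_1$ and in $q$ gives
\[
 N\,y(N,i)=\sum_{a>K}y(N-a,i-1),\qquad i\,y(N,i)=\sum_{a>K}\frac{y(N-a,i-1)}a .
\]
The first identity shows that $N\,y(N,i)$ is weakly increasing in $N$, which gives (1). Together, the two identities give
\[
 N\,y(N,i)-(N-v)\,y(N-v,i)=\sum_{K<a\le K+v}y(N-a,i-1)\le(K+v)\,i\,y(N,i).
\]
Since $(K+v)i\le3Kcn\le\eta N/5$, this gives (2). For (3), keep only the term $a=K+1$ in the second identity and apply (2).
\end{proof}

We also need an elementary inequality for the number $e(\cP)$ of linear extensions of a poset $\cP$.

\begin{Lemma}\label{lem:chain}
Suppose $\cP$ has $N$ elements, and the chain $c_1<\dots<c_L$ is a lower order ideal of $\cP$. Then $e(\cP-c_1)\ge(L/N)\,e(\cP)$.
\end{Lemma}

\begin{proof}
The polytope of order-preserving maps $t\colon\cP\to[0,1]$ has volume $e(\cP)/N!$. Let $O_s$ be its slice $t(c_1)=s$, so that $\vol O_0=e(\cP-c_1)/(N-1)!$. For $s<1$, replace each $t(c_i)$ by $(t(c_i)-s)/(1-s)$ and keep the other values. This only lowers values on an order ideal, and it preserves their order, so it maps $O_s$ injectively into $O_0$. Hence $\vol O_s\le(1-s)^{L-1}\vol O_0$. Now integrate over $s$.
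\end{proof}

\begin{Lemma}[Exchange inequality]\label{lem:exchange}
Let $2\le j\le k$. Then $R_{j-1}\le2(K+1)k\,R_j$. If $k\le c\gamma n$, then also
\[
 R_{j-1}\le\Bigl(\frac{1+\eta}{\gamma}\Bigr)^2R_j .
\]
\end{Lemma}

\begin{proof}
For the first inequality, apply Lemma~\ref{lem:y}(3) to each term of \eqref{eq:Rj}.

For the second, suppose first that $\gamma n=\lambda_1'$. We turn two of the cells supplied by $Y$ into a $2$-cycle. Write $Z=H_2Z'$. By \eqref{eq:littlewood}, $R_{j-1}$ is the sum of the terms
\[
 y(N,i)\,\langle Z'_{s,t},s_{\lambda/\zeta}\rangle\,f^{\zeta/\kappa},
\]
where $\kappa\subseteq\zeta\subseteq\lambda$, the columns of $\kappa$ are even, $N=|\zeta/\kappa|$, $t=|\lambda/\zeta|$, and $i+s+|\kappa|/2=j-1$.

In a nonzero term, $t+|\kappa|\le K(k-1)$. So the first column of $\zeta/\kappa$ has at least $\lambda_1'-Kk+2$ cells, and $\lambda'_1-Kk\ge(1-\eta/20)\gamma n$. This column is a chain and a lower order ideal among the cells of $\zeta/\kappa$. Let $\kappa^+$ be obtained by adding two cells to the first column of $\kappa$. Two applications of Lemma~\ref{lem:chain} give
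\[
 f^{\zeta/\kappa^+}\ge(1-\eta/20)^2\gamma^2f^{\zeta/\kappa}.
\]
By Lemma~\ref{lem:y}(2), $y(N-2,i)\ge(1-\eta/5)\,y(N,i)$. Replacing $\kappa$ by $\kappa^+$ sends distinct terms of $R_{j-1}$ to distinct terms of $R_j$. Since $(1-\eta/20)^2(1-\eta/5)\ge(1+\eta)^{-2}$, the inequality follows.

If $\gamma n=\lambda_1$, write $Z=H_1Z'$ instead. Now $\kappa=(b)$ is a single row, which contributes $q^b$, and we take $\kappa^+=(b+1)$. The first row of $\zeta/\kappa$ is a chain and a lower order ideal. One application of Lemma~\ref{lem:chain} gives $R_j\ge(1-\eta/20)(1-\eta/5)\gamma R_{j-1}$, which is stronger than required.
\end{proof}

\section{Eulerian Multiplicities for Arbitrary Shapes}\label{sec:bulk}

We now verify the hypotheses of Proposition~\ref{prop:rule} for all remaining shapes. Every term arises from $R$ by inserting a monomial $q^jp_\pi$. The exchange inequality bounds the cost of $q^j$, and the character bounds show that $p_\pi$ more than pays for it.

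\begin{Notation}\label{not:constants}
Fix $0<\varepsilon\le1/4$, and put $\delta=1/(2C_0)$. Choose the following constants in order.
\begin{itemize}
\item Choose $0<\eta\le\delta/2$ with $(1+\eta)^{14}(1-2\eta)^{-5}(1-\delta)\le1$.
\item By Theorem~\ref{thm:roichman}, choose $\theta_0\in(0,1)$ such that $|\widehat\chi^{\,\xi}(\pi)|\le\theta_0^{|\pi|}$ whenever $\gamma(\xi)\le1-\delta/2$ and $|\xi|>4$.
\item Choose $0<\gamma_0\le1/4$ with $2a_0\gamma_0^{\varepsilon/12}\le1/4$.
\item Choose a rational $\theta<1$ with $\theta^6\ge\max(1/2,\theta_0^{1/12})$.
\end{itemize}
Then take $K$ sufficiently large, then $c\le\eta/(20K)$ sufficiently small, and finally $n$ sufficiently large. Throughout, $\lambda\vdash n$ and
\begin{equation}\label{eq:range}
 \gamma=\gamma(\lambda)\le1-\delta,\qquad 1\le k\le\max(c\gamma n,\,n^{3/4-\varepsilon}).
\end{equation}
Put $g=\max(\gamma,n^{-1/4})$, so that $k\le cgn$. Define
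\[
 Q=\begin{cases}((1+\eta)/\gamma)^2&\text{if }\gamma\ge\gamma_0,\\ g^{-3+\varepsilon}&\text{if }\gamma<\gamma_0.\end{cases}
\]
\end{Notation}

\begin{Lemma}\label{lem:Q}
We have $R_{j-1}\le QR_j$ for $1\le j\le k$.
\end{Lemma}

\begin{proof}
The case $j=1$ is trivial. If $\gamma\ge n^{-1/4}$, then $k\le c\gamma n$, and we use the second inequality of Lemma~\ref{lem:exchange}. For $\gamma<\gamma_0$, note that $2\gamma^{-2}\le\gamma^{-3+\varepsilon}$.

Now let $\gamma<n^{-1/4}$, so that $Q=n^{3/4-\varepsilon/4}\ge n^{11/16}$. If $k\le c\gamma n$ and $\gamma\ge n^{-1/3}$, the second inequality gives a factor at most $2n^{2/3}\le Q$. Otherwise $k\le\max(n^{2/3},n^{3/4-\varepsilon})$, and the first inequality suffices.
\end{proof}

\begin{Definition}
Let $\pi$ have no parts equal to $1$. Let $\pi^>$ consist of its parts larger than $K$, and let $\pi^\le$ consist of the others. The monomial $q^jp_\pi$ is \textit{admissible} if
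\[
 1\le j\le\frac{|\pi^>|}3+\frac{|\pi^\le|}K .
\]
In that case $|\pi|\ge K$. Products of admissible monomials are admissible. For $|\pi|\le n$, let $X(\pi)$ be the maximum of $|\widehat\chi^{\,\xi}(\pi)|$ over $\xi\subseteq\lambda$ with $|\xi|\ge\max(|\pi|,(1-\eta)n)$.
\end{Definition}

\begin{Lemma}\label{lem:X}
If $q^jp_\pi$ is admissible, with $j\le k$ and $u=|\pi|\le n$, then $Q^jX(\pi)\le\theta^{6u}$.
\end{Lemma}

\begin{proof}
Each $\xi$ in the definition of $X(\pi)$ has $\gamma(\xi)\le\gamma/(1-\eta)\le1-\delta/2$. Hence
\begin{equation}\label{eq:X0}
 X(\pi)\le\theta_0^u .
\end{equation}

\textit{Case 1: $\gamma<\gamma_0$.} Then $g\le\gamma_0$. Put $v=u-\ell(\pi)$, so that $v\ge u/2$. For $K\ge6/\varepsilon$,
\[
 v\ge\Bigl(1-\frac1K\Bigr)|\pi^>|+\frac{|\pi^\le|}2\ge3j\Bigl(1-\frac1K\Bigr),\qquad\text{and so}\qquad(3-\varepsilon)j\le\Bigl(1-\frac\varepsilon6\Bigr)v .
\]
If $v\le g^{1-\varepsilon/12}n$, Theorem~\ref{thm:FS} gives $X(\pi)\le(2a_0g^{1-\varepsilon/12})^v$. Therefore
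\[
 Q^jX(\pi)\le(2a_0g^{\varepsilon/12})^v\le4^{-v}\le2^{-u}.
\]
If $v>g^{1-\varepsilon/12}n$, then
\[
 \log Q^j\le3cgn\log(1/g)\le3cv\,g^{\varepsilon/12}\log(1/g)\le36cu/\varepsilon .
\]
For small $c$, this and \eqref{eq:X0} give $Q^jX(\pi)\le\theta_0^{u/2}$.

\textit{Case 2: $\gamma\ge\gamma_0$.} If $u>\eta n$, then $Q^j\le(2/\gamma_0)^{2cn}\le\theta_0^{-u/2}$ for small $c$, and \eqref{eq:X0} suffices. So suppose $u\le\eta n$. We need a bound for long cycles with a nearly sharp base.

Put $\gamma_1=(1+\eta)\gamma/(1-2\eta)$ and $C_2=\exp(1/(\eta\gamma_0))$. Let $\zeta\subseteq\lambda$ and $z=1/((1+\eta)\gamma n)$. Since $z\zeta_i\le1/(1+\eta)$, we have
\[
 z^ah_a(\zeta_1,\zeta_2,\dots)\le\prod_i(1-z\zeta_i)^{-1}\le\exp\Bigl(\frac{1+\eta}\eta\,z|\zeta|\Bigr)\le C_2 .
\]
If $|\zeta|-a\ge(1-2\eta)n$, Lemma~\ref{lem:OO} therefore gives $f^{\zeta/(a)}\le C_2\gamma_1^af^\zeta$. By Pieri's rule, $f^{\zeta/(a)}$ is the sum of $f^{\zeta^-}$ over all $\zeta^-$ obtained from $\zeta$ by removing a horizontal strip of size $a$. By conjugation, the same bound holds for vertical strips.

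Expand each $p_r$ with $r$ in $\pi^>$ using \eqref{eq:newton}, and remove the corresponding strips from $\xi$ one at a time. Bound the character value which remains by the dimension. This gives
\[
 X(\pi)\le\prod_{r\text{ in }\pi^>}C_2^2\,r^2\gamma_1^r\le((1+\eta)\gamma_1)^{|\pi^>|}
\]
for large $K$. Take the geometric mean of this bound and \eqref{eq:X0}, with weights $5/6$ and $1/6$. We obtain
\[
 Q^jX(\pi)\le\Bigl(Q^{1/3}((1+\eta)\gamma_1)^{5/6}\Bigr)^{|\pi^>|}\,Q^{u/K}\,\theta_0^{u/6}.
\]
The sixth power of the first base is $(1+\eta)^{14}(1-2\eta)^{-5}\gamma\le1$. For large $K$, we have $Q^{1/K}\le(2/\gamma_0)^{2/K}\le\theta_0^{-1/12}$. Hence $Q^jX(\pi)\le\theta_0^{u/12}$.

In every case the bound is at most $\theta^{6u}$.
\end{proof}

For the rest of the section, $\langle A\rangle$ denotes the coefficient of $q^ks_\lambda$ in $A$.

\begin{Lemma}\label{lem:insert}
If $q^jp_\pi$ is admissible, then $|\langle R\,q^jp_\pi\rangle|\le\theta^{3|\pi|}R_k$.
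\end{Lemma}

\begin{proof}
Put $u=|\pi|$. The left side vanishes if $j>k$ or $u>n$. Otherwise,
\[
 \langle R\,q^jp_\pi\rangle=\sum_{s,t}y(n-t-u,\,k-j-s)\sum_{\xi\vdash n-t}\langle Z_{s,t},s_{\lambda/\xi}\rangle\,f^\xi\,\widehat\chi^{\,\xi}(\pi),
\]
where $t\le n-u$. Since $Z_{s,t}$ is Schur-positive, the inner sum has absolute value at most $X(\pi)\,z_{s,t}$.

If $n-t>u$, a nonzero term has $k-j-s\ge1$. Lemma~\ref{lem:y}(1) bounds its first factor by $(u+1)\,y(n-t,k-j-s)$. If $n-t=u$, a nonzero term has $s=k-j$, and its first factor is $1=u\,y(n-t,1)$. Comparing with \eqref{eq:Rj}, and using Lemmas~\ref{lem:Q} and~\ref{lem:X}, we get
\[
 |\langle R\,q^jp_\pi\rangle|\le(u+1)X(\pi)(R_{k-j}+R_{k-j+1})\le2(u+1)\theta^{6u}R_k .
\]
Since $u\ge K$ and $K$ is large, $2(u+1)\theta^{3u}\le1$.
\end{proof}

\begin{Proposition}\label{prop:bulk}
There is a counting rule which gives $\eul(\lambda,k)$ for all sufficiently large $n$ and all $\lambda,k$ satisfying \eqref{eq:range}.
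\end{Proposition}

\begin{proof}
In Notation~\ref{not:F}, take $\nu=\lambda$, $\Pi=x^n$, $\Gamma=H_1H_2$, and
\[
 G_r=\exp\Bigl(\sum_{a\ge3}\ \sum_{jd=r,\ d\mid a}T(a,j,d)\Bigr).
\]
Then $F=x^nE$, and we suppress $x$ from now on. Condition \eqref{eq:Ktheta} holds for large $K$. By \eqref{eq:T}, we have $F_0=R\exp U$, where
\[
 U=\sum_{a>K,\ 2\le jd\le K}T(a,j,d)\ -\sum_{3\le a\le K,\ jd>K}T(a,j,d).
\]
The monomial in $T(a,j,d)$ has degree $aj$ as a symmetric function. It is admissible if $a>K$ and $jd\ge2$, or if $a\ge3$ and $jd>K$. In both cases $aj>K$.

For a series $A$ in $q$ and the $p_r$, let $\|A\|$ be the sum of the absolute values of its coefficients, where $q^jp_\pi$ is given the weight $\theta^{3|\pi|}$. This norm is submultiplicative. By Lemma~\ref{lem:insert}, $|\langle RA\rangle|\le\|A\|R_k$ whenever $A$ is a combination of $1$ and admissible monomials.

At most $t^2$ triples $(a,j,d)$ have $aj=t$, and each has a coefficient of absolute value at most $1/t$. Take $K$ so large that $\exp(\sum_{t>K}t\theta^t)\le3/2$. Then $\|\exp U-1\|\le1/2$, and so
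\begin{equation}\label{eq:MR}
 M=\langle R\exp U\rangle\ge R_k/2 .
\end{equation}

Let $I=(\pi,B)$ have size $t>K$. The same choice of $K$ shows that the absolute values of the coefficients of $g_\pi$ sum to at most $\frac32\theta^{-t}$. The exponents of $q$ in $g_\pi$ lie between $1$ and $t/3$. So every monomial of $g_\pi p_I$ is admissible. Since $\ell(\pi)\le t/K$,
\[
 |f_I|=|\langle R\exp(U)\,g_\pi p_I\rangle|\le\tfrac32\cdot\tfrac32\theta^{-t}\cdot3^{t/K}\theta^{3t}R_k\le5\,(3\theta^K)^{t/K}\,\theta^tM .
\]
For large $K$ we have $15\theta^K\le1$, and this is at most $\theta^tM$. So (a) holds.

For (b), at most $n!/(n-u)!$ permutations move exactly $u$ points. Character orthogonality and the choice of $\theta_0$ give
\[
 n!\le(f^\lambda)^2\sum_{u=0}^n\frac{n!}{(n-u)!}\,\theta_0^{2u}\le(f^\lambda)^2\,n!\,\theta_0^{2n}\exp(\theta_0^{-2}).
\]
Thus $f^\lambda$ is at least a positive constant times $\theta_0^{-n}$. Next, $Q^k\le\max(\exp(3cn),(2/\gamma_0)^{2cn})$, because $k\le cgn$ and $g\log(1/g)\le1$. So $Q^k\le\theta_0^{-n/4}$ for small $c$. By \eqref{eq:MR} and Lemma~\ref{lem:Q},
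\[
 M\ge\frac{R_1}{2Q^k}=\frac{f^\lambda}{2nQ^k}\ge\theta_0^{-n/2}
\]
for large $n$. Since $\theta>\theta_0^{1/2}$, condition (b) holds for large $n$. Now apply Proposition~\ref{prop:rule}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}]
We may assume $\varepsilon\le1/4$; for Theorem~\ref{thm:linear}, take $\varepsilon=1/4$. Suppose $1\le k\le\max(c\gamma(\lambda)n,\,n^{3/4-\varepsilon})$. The finitely many inputs with small $n$ are handled by a table, so let $n$ be large. Then $k\le n/4$.

If $\gamma(\lambda)\le1-\delta$, use Proposition~\ref{prop:bulk}. Otherwise $\lambda$ or $\lambda'$ has the form $(n-m,\nu)$ with $C_0m<n/2\le n-2k$. Use Proposition~\ref{prop:dominant}, with $A=E$ in the first case and $A=\omega E$ in the second. The choice among these rules is computable.
\end{proof}

\section{The Remaining Range}\label{sec:further}

The exponent $3/4$ comes from $3$-cycles. They allow $j=|\pi|/3$ in an admissible monomial, while the character bounds gain about one factor of $\gamma$ for each cell. So the argument needs $Q\gamma^3$ to be small. Lemma~\ref{lem:exchange} provides $Q$ of order $\gamma^{-2}$ when $k\le c\gamma n$, and of order $k$ in general. The two conditions $k\ll\gamma n$ and $k\ll\gamma^{-3}$ cover every $\gamma$ exactly when $k\ll n^{3/4}$.

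\begin{Problem}
Find a counting rule for $\eul(\lambda,k)$ for all $k$. Find one for the cohomology of $\Conf_n(\bR^2)$ in the range of Theorem~\ref{thm:main}.
\end{Problem}

For $\Conf_n(\bR^2)$, the $2$-cycles contribute exterior powers of $h_2$ in place of \eqref{eq:littlewood}. The column case of Lemma~\ref{lem:exchange} then has no direct analogue.

\begin{Remark}
Summing over cycle types is essential to our proof. Terms arising from repeated $3$-cycles are bounded by terms with more fixed points, $2$-cycles, or long cycles. The argument therefore gives no rule for $\cL_{(3^b)}$ alone.
\end{Remark}

\end{document}
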